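\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[2]{\overset{\text{(#1)}}{#2}}
\allowdisplaybreaks

\begin{document}

\title{Comparator Networks and Their Speed of Polarization:\\ Nearly Tight Depth Bounds for Halving and Approximate Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how deep a comparator network must be to halve, or to approximately sort, its input with relative error $\varepsilon$.
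We show that the output probabilities of any network on independent bits are averages of those of networks of the same depth that obey the polar transform for binary erasure channels.
Thus, at every depth, the best limiting error for halving a random permutation equals the optimum of an erasure polarization problem.
We then prove that no network polarizes faster than $(33/40)^{d}$ in depth $d$.
Consequently, every $\varepsilon$-halver on $n \ge \varepsilon^{-2}$ wires has depth at least $3.6 \log_{2}(1/\varepsilon) - 22$, even if it only has to work on average.
On average, the coefficient $3.639$ is achievable.
Likewise, the smallest mean rank error of a fixed tournament with $n$ players and $\log_{2} n$ rounds is $\Omega(n^{0.7224})$ and $\mathrm{O}(n^{0.7252})$, so the butterfly tournament of Leighton and Plaxton is within $0.003$ of the optimal exponent.
The remaining gap of about one percent in the depth coefficient is not closed here.
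\end{abstract}

\section{Introduction}

Ajtai, Koml\'os, and Szemer\'edi \cite{aks83} constructed sorting networks of logarithmic depth.
Their building block is the \emph{$\varepsilon$-halver}, a network that sends all but an $\varepsilon$-fraction of the large values to one half of its outputs, with a depth that does not grow with the number of wires.
The trade-off between $\varepsilon$ and this depth enters the constants of their construction and of its descendants \cite{paterson,seiferas}, and it has been studied in its own right \cite{aks92,fonollosa}.
For random inputs, Leighton and Plaxton \cite{lp} found that the butterfly tournament, which has only $\log_{2} n$ rounds, already places all but $\mathrm{O}(n^{0.822})$ of $n$ players within $\mathrm{O}(n^{0.822})$ of their ranks with high probability.
These works raise the question of how quickly the best network can reduce its error as its depth grows.

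The known lower bounds mostly concern exact tasks.
Yao \cite{yao} showed that sorting $n$ values requires depth $(2.41 - o(1)) \log_{2} n$, and Kahale \emph{et al.}\ \cite{klmpss} raised the coefficient to $3.27$; both are worst-case bounds.
For approximate sorting of random inputs, counting the outcomes of the comparisons gives the depth coefficient $2$.
Kahale \emph{et al.}\ also proved the size bound $(1.12 - o(1)) \, n \log_{2} n$ by counting $0$--$1$ collisions, and they extended it to networks that approximately sort a fraction of the permutations.
That size coefficient corresponds to the depth coefficient $2.24$.
We know of no larger coefficient for halving or approximate sorting of random inputs.

Sharper information is available when the two inputs of every gate are independent.
A comparator then maps two probabilities $y, y'$ to $y y'$ and $y + y' - y y'$.
This recursion underlies the analysis in \cite{lp}, the amplification of Valiant \cite{valiant}, and Boppana's lower bound for read-once formulas \cite{boppana}.
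It is also Ar{\i}kan's polar transform for binary erasure channels (BECs) \cite{arikan}; see \cite{dragoi} for the link with series-parallel networks.
The speed of the recursion is described by the \emph{scaling exponent} of the BEC, which is numerically $3.627$ \cite{kmtu} and provably between $3.579$ \cite{hau} and $3.639$ \cite{mhu}.
However, a general network may compare wires that are strongly dependent or have different distributions, and these analyses do not exclude that it gains by doing so.

\subsection{Main Contributions}

Our results fall into two parts.
First, we show that dependence is of no use on independent bits: every network is simulated by a random network of the same depth in which all comparators have independent inputs (Theorem~\ref{th:simulation}).
This identifies the optimal halving error at each depth with the optimum of a BEC polarization problem (Corollary~\ref{cor:exact}).
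Second, we bound the speed of polarization for every wiring (Theorem~\ref{th:main}).
This raises the depth coefficient from $2.24$ to $3.603$, while the butterfly achieves $3.639$ on random inputs (Corollaries~\ref{cor:halver}--\ref{cor:tournament}).

Dependence is handled by Harris' inequality \cite{harris}.
The use of an approximate eigenfunction of the polar transform as a potential, and the use of its concavity to pass from the BEC to a wider class, come from Hassani, Alishahi, and Urbanke \cite{hau}.
Potentials for pairs of unequal channels appear in \cite{alsan,mahdavifar}, where they serve to prove that polarization does occur.
The main technical step here is a reduction of the inequality for an unequal pair to the inequality for an equal pair (Lemma~\ref{lem:two}).
The upper bounds are not new in substance: they translate \cite{mhu} to the butterfly, and we include them to show how little room is left.

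\subsection{Paper Organization}

Section~\ref{sec:prelim} defines the networks and their error measures, and it recalls the polar transform.
Section~\ref{sec:simulation} gives the simulation theorem.
Section~\ref{sec:speed} bounds the speed of polarization, first for equal pairs and then for arbitrary pairs.
Section~\ref{sec:depth} derives the depth bounds, and Section~\ref{sec:conclusion} lists what remains open.
All proofs are in the appendices.

\section{Preliminaries and Problem Formulation}
\label{sec:prelim}

\subsection{Basic Notation}

Logarithms are to the base $2$.
We write $[n] \coloneqq \{1, \dots, n\}$, and $\one_{\cS}$ denotes the indicator function of a set $\cS$.
For $y, y' \in [0,1]$, let
\begin{align}
\bar{y} \coloneqq 1 - y, \qquad
y \ast y' \coloneqq y + y' - y y', \qquad
g(y) \coloneqq 4 y \bar{y} .
\end{align}

\subsection{Comparator Networks and Error Measures}

A \emph{comparator network} of depth $d$ on a set $\cV$ of $n \ge 2$ wires is a sequence of $d$ layers.
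Each layer is a possibly empty set of disjoint ordered pairs of wires.
A pair $(a,b)$, called a \emph{comparator}, puts the smaller of its two values on $a$ and the larger on $b$; see \cite[Section~5.3.4]{knuth}.
Equivalently, a network is a tournament with $d$ rounds in which the next positions of the winner and the loser of each match are fixed in advance.

Feed the network with a uniformly random permutation of $[n]$, and let $r_{w}$ be the final value on wire $w$.
Given a set $\cS \subset \cV$ of size $k$ and a bijection $\sigma : \cV \to [n]$, define
\begin{align}
M_{\cS} \coloneqq \big| \{ w \notin \cS \mid r_{w} > n - k \} \big| ,
\qquad
\Delta_{\sigma} \coloneqq \frac{1}{n} \sum_{w \in \cV} | r_{w} - \sigma(w) | .
\end{align}
Thus $M_{\cS}$ counts those of the $k$ largest values that miss $\cS$, and $\Delta_{\sigma}$ is the \emph{mean dislocation} when $\sigma$ is announced as the ranking.

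\begin{definition}[halvers]
\label{def:halver}
Let $n$ be even and $|\cS| = n/2$.
A network is an \emph{$\varepsilon$-halver} with upper half $\cS$ if, for every input and every $k \le n/2$, at most $\varepsilon k$ of the $k$ largest values end outside $\cS$ and at most $\varepsilon k$ of the $k$ smallest values end inside $\cS$.
It is an \emph{average $\varepsilon$-halver} if $\E[M_{\cS}] \le \varepsilon n/2$.
Let $\varepsilon^{\star}(n,d)$ be the least $\varepsilon$ for which an average $\varepsilon$-halver of depth $d$ on $n$ wires exists.
\end{definition}

Every $\varepsilon$-halver is an average $\varepsilon$-halver, so it is enough to prove lower bounds for the latter.

\subsection{Networks on Independent Bits}

Now feed the network with independent bits, each equal to $1$ with probability $x$.
Let $F_{t}(w)$ be the probability that wire $w$ carries $1$ after $t$ layers, and define
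\begin{align}
V(x) \coloneqq \sum_{w \in \cV} F_{d}(w) \, \big( 1 - F_{d}(w) \big) .
\end{align}
The network has \emph{polarized} when $V(x)/n$ is small.
The next lemma relates this input model to random permutations.

\begin{lemma}
\label{lem:coupling}
Let $|\cS| = k$, $x = k/n$, and $\nu = k(n-k)/n$. Then
\begin{align}
\bigg| \, 2 \, \E[M_{\cS}] - \sum_{w \in \cV} \big| F_{d}(w) - \one_{\cS}(w) \big| \, \bigg| \le \sqrt{\nu} .
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:coupling}]
See Appendix~\ref{app:basic}.
\end{IEEEproof}

\subsection{Polar Transform for Binary Erasure Channels}

The polar transform turns two BECs with erasure probabilities $y$ and $y'$ into two BECs with erasure probabilities $y y'$ and $y \ast y'$ \cite{arikan}.
The \emph{erasure process} starts from $Z_{0} = x$ and moves from $Z_{t}$ to $Z_{t}^{2}$ or to $Z_{t} \ast Z_{t}$, each with probability $1/2$.
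The following known estimate is used only for upper bounds.

\begin{proposition}[Mondelli, Hassani, and Urbanke {\cite[Lemma~6 and the proof of Theorem~2]{mhu}}]
\label{prop:mhu}
There is an absolute constant $C$ such that $\E[Z_{d} (1 - Z_{d})] \le C \, 2^{-d/3.639}$ for all $d \ge 0$ and all $x \in [0,1]$.
\end{proposition}

\section{Read-Once Networks and the Simulation of Arbitrary Networks}
\label{sec:simulation}

We first single out the networks on which the polar transform is exact.

\begin{definition}[read-once networks]
Before the first layer, the \emph{cone} of a wire $w$ is $\{w\}$.
A comparator replaces the cones of both its wires by their union.
A network is \emph{read-once} if the two cones entering each comparator are disjoint.
\end{definition}

In a read-once network, the two bits entering a comparator are independent.
Reading the bit $1$ as an erasure, we see that the numbers $F_{t}(w)$ evolve exactly as erasure probabilities do under the polar transform.
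In an arbitrary network, a comparator acts like the polar transform followed by a random exchange of the two outputs.

\begin{lemma}
\label{lem:harris}
Let $(a,b)$ be a comparator in layer $t$ of any network, and put $y = F_{t-1}(a)$ and $y' = F_{t-1}(b)$.
Then there is a $\theta \in [0,1]$ such that
\begin{align}
F_{t}(a) = \bar{\theta} \, y y' + \theta \, (y \ast y') ,
\qquad
F_{t}(b) = \theta \, y y' + \bar{\theta} \, (y \ast y') .
\label{eq:mix}
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:harris}]
See Appendix~\ref{app:basic}.
\end{IEEEproof}

These exchanges can be realized in all layers at once.

\begin{theorem}
\label{th:simulation}
Fix a network of depth $d$ on $\cV$ and a number $x \in [0,1]$.
There is a random read-once network of depth $d$ on $\cV \times \{0,1\}^{d}$ whose output probabilities $\tilde{F}_{d}$ satisfy
\begin{align}
\E\big[ \tilde{F}_{d}(w, \xi) \big] = F_{d}(w)
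\qquad \text{for all } (w,\xi) \in \cV \times \{0,1\}^{d} .
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:simulation}]
See Appendix~\ref{app:simulation}.
\end{IEEEproof}

Together with Lemma~\ref{lem:coupling}, this gives an exact description of the optimal halving error.

\begin{corollary}
\label{cor:exact}
For every $d$, the limit $\varepsilon^{\star}(d) \coloneqq \lim_{n \to \infty} \varepsilon^{\star}(n,d)$ over even $n$ exists, and
\begin{align}
\varepsilon^{\star}(d) = \inf \frac{1}{|\cV|} \sum_{w \in \cV} \big| F_{d}(w) - \one_{\cS}(w) \big| ,
\label{eq:exact}
\end{align}
where $x = 1/2$ and the infimum runs over all read-once networks of depth $d$ and all $\cS \subset \cV$ with $|\cS| = |\cV|/2$.
\end{corollary}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:exact}]
See Appendix~\ref{app:simulation}.
\end{IEEEproof}

\subsection{Specializations to the Butterfly and to a Small Sorting Network}

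\begin{example}[butterfly tournament \cite{lp}]
\label{ex:butterfly}
Let $\cV = \{0,1\}^{d}$.
Layer $t$ compares the wires that differ only in coordinate $t$, and it puts the larger value on the wire whose $t$-th coordinate is $1$.
This network is read-once, and the two wires entering a comparator have equal probabilities.
Hence $F_{d}(w)$ has the law of $Z_{d}$ when $w$ is uniform, and Proposition~\ref{prop:mhu} gives
\begin{align}
V(x) \le C \, n \, 2^{-d/3.639} .
\label{eq:butterfly}
\end{align}
The same bound holds for disjoint copies of the butterfly.
\end{example}

\begin{example}
For $d = 2$ and $x = 1/2$, the butterfly has output probabilities $1/16$, $7/16$, $9/16$, and $15/16$.
Comparing the two middle wires completes a sorting network and yields $5/16$ and $11/16$.
Independent inputs would yield $63/256$ and $193/256$ instead, so \eqref{eq:mix} holds with $\theta = 17/130$.
\end{example}

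\section{Speed of Polarization in Comparator Networks}
\label{sec:speed}

Theorem~\ref{th:simulation} removes dependence, but the network is still free to choose which probabilities to pair.
We control all such choices with one concave potential.
Define
\begin{align}
\lambda \coloneqq \frac{33}{40} ,
\qquad
\phi(q) \coloneqq q^{3/4} - \frac{4}{15} \, q \quad (0 \le q \le 2) ,
\qquad
\psi(y) \coloneqq \phi( g(y) ) \quad (0 \le y \le 1) .
\end{align}
Since $\log(1/\lambda) = 0.27753\ldots$, we have $\lambda \ge 2^{-1/3.603}$.
The function $\phi$ is increasing and concave, so $\psi$ is concave.
Moreover,
\begin{align}
\phi(q) \ge \frac{11}{15} \, q^{3/4} \ge \frac{11}{15} \, q \qquad (0 \le q \le 1) .
\label{eq:phi-lower}
\end{align}

\subsection{Special Case: The Two Probabilities Are Equal}

Given $h \in [0,1]$, let $z \in [0,1/2]$ satisfy $g(z) = h$, and put
\begin{align}
A \coloneqq z (1 + z) , \qquad B \coloneqq \bar{z} (1 + \bar{z}) .
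\label{eq:AB}
\end{align}
Then $g(z^{2}) = hA$ and $g(z \ast z) = hB$, and
\begin{align}
A + B = 2 - \frac{h}{2} , \qquad A B = \frac{h}{2} + \frac{h^{2}}{16} .
\label{eq:AB-sym}
\end{align}
It follows that $\psi(z^{2}) + \psi(z \ast z) - 2 \lambda \, \psi(z) = h^{3/4} \, (L(h) - R(h))$, where
\begin{align}
L(h) \coloneqq A^{3/4} + B^{3/4} ,
\qquad
R(h) \coloneqq \frac{33}{20} + \frac{h^{1/4} \, (7 - 10 h)}{75} .
\end{align}

\begin{lemma}
\label{lem:one}
We have $L(h) \ge R(h)$ for all $h \in [0,1]$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:one}]
See Appendix~\ref{app:one}, which reduces the claim to thirteen explicit evaluations.
\end{IEEEproof}

\subsection{General Case: The Two Probabilities Are Arbitrary}

An arbitrary pair $y, y'$ can be compared with the equal pair for which $h$ is the harmonic mean of $g(y)$ and $g(y')$.
This comparison leads to the following inequality.

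\begin{lemma}
\label{lem:two}
For all $y, y' \in [0,1]$,
\begin{align}
\psi(y y') + \psi(y \ast y') \ge \lambda \, \big( \psi(y) + \psi(y') \big) .
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:two}]
See Appendix~\ref{app:two}.
\end{IEEEproof}

The ratio $\psi(y)/(y \bar{y})$ is unbounded near the endpoints, so a lower bound on the sum of the potentials does not directly give one of the same order on $V(x)$.
We therefore cap the slope of $\phi$ at a level that depends on the number $j$ of layers still to come.
For $j \ge 0$, define
\begin{align}
\phi_{j}(q) \coloneqq \min\{ \phi(q), \, 5 \lambda^{-j} q \} ,
\qquad
\psi_{j}(y) \coloneqq \phi_{j}( g(y) ) ,
\qquad
\delta_{j} \coloneqq \frac{1}{13} \Big( \frac{3}{4} \Big)^{j} .
\end{align}
Each $\phi_{j}$ is increasing and concave, so each $\psi_{j}$ is concave.

\begin{lemma}
\label{lem:cap}
For all $j \ge 0$ and all $y, y' \in [0,1]$, we have $\psi_{j}(y) \ge \lambda \, \psi_{j+1}(y)$ and
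\begin{align}
\psi_{j}(y y') + \psi_{j}(y \ast y') \ge (1 - \delta_{j}) \, \lambda \, \big( \psi_{j+1}(y) + \psi_{j+1}(y') \big) .
\label{eq:cap}
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cap}]
See Appendix~\ref{app:cap}.
\end{IEEEproof}

\subsection{Formal Statement of the Speed Limit}

The losses $\delta_{j}$ are summable, so the cap costs only a constant factor.

\begin{theorem}
\label{th:main}
For every comparator network of depth $d$ on $n$ wires and every $x \in [0,1]$,
\begin{align}
V(x) \ge \frac{x (1 - x)}{10} \, n \, \Big( \frac{33}{40} \Big)^{d} .
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
For the butterfly, Theorem~\ref{th:main} reads $\E[Z_{d}(1 - Z_{d})] \ge \frac{1}{10} \, x \bar{x} \, 2^{-d/3.603}$.
Even in this special case, it is stronger than the exponent $3.579$ proved in \cite{hau}.
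\end{remark}

\section{Depth of Halvers, Approximate Sorters, and Tournaments}
\label{sec:depth}

Since $|F_{d}(w) - \one_{\cS}(w)| \ge F_{d}(w)(1 - F_{d}(w))$, Lemma~\ref{lem:coupling} and Theorem~\ref{th:main} give
\begin{align}
\E[M_{\cS}] \ge \frac{\nu}{20} \, \lambda^{d} - \frac{\sqrt{\nu}}{2} ,
\qquad \nu = \frac{k(n-k)}{n} ,
\label{eq:selection}
\end{align}
for every network of depth $d$ and every set $\cS$ of $k$ wires.
The three corollaries below are consequences of this inequality and of \eqref{eq:butterfly}.

\begin{corollary}
\label{cor:halver}
If $n \ge \varepsilon^{-2}$, then every average $\varepsilon$-halver on $n$ wires, and in particular every $\varepsilon$-halver, has depth
\begin{align}
d \ge 3.6 \log(1/\varepsilon) - 22 .
\label{eq:halver-depth}
\end{align}
Moreover, for every $d \ge 1$,
\begin{align}
\frac{1}{40} \, 2^{-d/3.603} \le \varepsilon^{\star}(d) \le 4 C \, 2^{-d/3.639} .
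\label{eq:halver-two-sided}
\end{align}
\end{corollary}

A slightly shallower network fails on almost every input.

\begin{corollary}
\label{cor:strong}
Let $n \ge \varepsilon^{-2}$ be even and $|\cS| = n/2$.
If $d \le 3.6 \log(1/\varepsilon) - 25$, then every network of depth $d$ satisfies
\begin{align}
\PP\{ M_{\cS} \le \varepsilon n / 2 \} \le \exp( - \varepsilon^{2} n / 2 ) .
\end{align}
\end{corollary}

Summing \eqref{eq:selection} over $k$ gives a bound for approximate sorting.

\begin{corollary}
\label{cor:tournament}
Every network of depth $d$ on $n$ wires and every ranking $\sigma$ satisfy
\begin{align}
\E[\Delta_{\sigma}] \ge \frac{n}{80} \Big( \frac{33}{40} \Big)^{d} - \frac{\sqrt{n}}{2} .
\label{eq:dislocation-lower}
\end{align}
If $2^{d}$ divides $n$, then disjoint butterflies with a suitable $\sigma$ satisfy
\begin{align}
\E[\Delta_{\sigma}] \le 4 C \, (n+1) \, 2^{-d/3.639} .
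\label{eq:dislocation-upper}
\end{align}
In particular, for $n = 2^{d}$, the minimum of $\E[\Delta_{\sigma}]$ over all tournaments with $\log n$ rounds is $\Omega(n^{0.7224})$ and $\mathrm{O}(n^{0.7252})$.
\end{corollary}

\begin{IEEEproof}[Proof of Corollaries~\ref{cor:halver}--\ref{cor:tournament}]
See Appendix~\ref{app:corollaries}.
\end{IEEEproof}

\begin{remark}
Suppose that, with probability $1 - \mathrm{O}(1/n)$, a tournament with $\log n$ rounds places all but $\mathrm{O}(n^{\gamma})$ players within $\mathrm{O}(n^{\gamma})$ of their ranks, where $\gamma > 0$.
This is the type of guarantee studied in \cite{lp}.
It implies $\E[\Delta_{\sigma}] = \mathrm{O}(n^{\gamma})$, and hence $\gamma \ge 0.7224$ for every choice of pairings.
\end{remark}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that halving a long random input with a comparator network is an erasure polarization problem, and that no wiring is much faster than the butterfly.
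The optimal depth for halving or approximately sorting a long random input with relative error $\varepsilon$ lies between $3.603 \log(1/\varepsilon) - \mathrm{O}(1)$ and $3.639 \log(1/\varepsilon) + \mathrm{O}(1)$.

Three questions remain open.
First, we have not proved that $-d / \log \varepsilon^{\star}(d)$ converges, nor that its limit would be the scaling exponent of the BEC.
Second, the upper bounds hold for random inputs only, so worst-case halvers may need more depth than \eqref{eq:halver-depth} requires.
Third, our bounds say nothing below relative error of order $n^{-1/2}$, because even a perfect sorter has $V(1/2) = \Theta(\sqrt{n})$.
They therefore do not improve the lower bound of \cite{klmpss} for exact sorting.
Extending \eqref{eq:dislocation-lower} to smaller dislocations would be a way to raise that bound to $3.6 \log n$.

\appendices

\section{Proofs of Lemmas~\ref{lem:coupling} and~\ref{lem:harris}}
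\label{app:basic}

\subsection{Proof of Lemma~\ref{lem:coupling}}

Let $K$ be binomial with parameters $n$ and $x$, independent of the input permutation.
Replace each input value by $1$ if it exceeds $n - K$, and by $0$ otherwise.
The resulting bits are independent, and each equals $1$ with probability $x$.
Comparators commute with nondecreasing maps, so the output bits are $X_{w} = \one\{ r_{w} > n - K \}$.
Put $X'_{w} = \one\{ r_{w} > n - k \}$. Then
\begin{align}
\sum_{w} | X'_{w} - \one_{\cS}(w) | = 2 M_{\cS} ,
\qquad
\sum_{w} | X_{w} - X'_{w} | = | K - k | ,
\qquad
\E \, | X_{w} - \one_{\cS}(w) | = | F_{d}(w) - \one_{\cS}(w) | .
\end{align}
The lemma follows from the triangle inequality and $\E \, |K - k| \le \sqrt{\nu}$.
\hfill\IEEEQEDhere

\subsection{Proof of Lemma~\ref{lem:harris}}

Harris' inequality \cite{harris} states that two increasing events determined by independent bits are nonnegatively correlated.
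The bit on each wire is a nondecreasing function of the input bits, and $F_{t}(a)$ is the probability that both bits entering the comparator are $1$.
Hence
\begin{align}
y y' \le F_{t}(a) \le \min\{ y, y' \} \le y \ast y' ,
\end{align}
which gives the first identity in \eqref{eq:mix} for some $\theta \in [0,1]$.
The second follows from $F_{t}(a) + F_{t}(b) = y + y' = y y' + y \ast y'$.
\hfill\IEEEQEDhere

\section{Proofs of Theorem~\ref{th:simulation} and Corollary~\ref{cor:exact}}
\label{app:simulation}

\subsection{Proof of Theorem~\ref{th:simulation}}

Write $\xi^{(t)}$ for $\xi \in \{0,1\}^{d}$ with coordinate $t$ flipped.
For each comparator $(a,b)$ in layer $t$, take $\theta$ from Lemma~\ref{lem:harris}.
For every $\xi$, let layer $t$ of the new network compare $(a, \xi)$ with $(b, \xi^{(t)})$.
This comparator sends the smaller value to $(a,\xi)$ with probability $\bar{\theta}$, and it has the opposite orientation otherwise.
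All orientations are independent of each other and of the inputs.
The pairs in a layer are disjoint, so this defines a network.

For $1 \le t \le d$, call two wires \emph{$t$-equivalent} if their second components agree in coordinates $t, \dots, d$.
The comparators in layers $1, \dots, t-1$ join only $t$-equivalent wires.
So after $t-1$ layers, the cone of a wire lies in its class, and its bit depends only on the inputs and orientations within that class.
The wires $(a,\xi)$ and $(b,\xi^{(t)})$ belong to different classes.
Therefore the network is read-once for all orientations.
Moreover, the two bits entering each comparator are independent under the joint law of the inputs and orientations.

We claim that, under this joint law, wire $(w,\xi)$ carries $1$ after $t$ layers with probability $F_{t}(w)$.
This holds for $t = 0$, and it is inherited by a wire that is idle in layer $t$.
If it holds at time $t-1$, then the minimum and maximum of the bits on $(a,\xi)$ and $(b,\xi^{(t)})$ equal $1$ with probabilities $y y'$ and $y \ast y'$, respectively.
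Averaging over the orientation gives the right-hand sides of \eqref{eq:mix}.
The claim follows by induction, and the case $t = d$ is the theorem.
\hfill\IEEEQEDhere

\subsection{Proof of Corollary~\ref{cor:exact}}

For a network and a set $\cS$ containing half of its wires, let $e$ denote the average in \eqref{eq:exact}, and let $e^{\star}$ be the infimum of $e$ over read-once networks.
By Lemma~\ref{lem:coupling},
\begin{align}
\bigg| \frac{2 \, \E[M_{\cS}]}{n} - e \, \bigg| \le \frac{1}{2 \sqrt{n}} .
\label{eq:e-close}
\end{align}
The term $|F_{d}(w) - \one_{\cS}(w)|$ equals $1 - F_{d}(w)$ on $\cS$ and $F_{d}(w)$ off $\cS$, so $e$ is an affine function of the output probabilities.
By Theorem~\ref{th:simulation}, the value of $e$ for any network is thus an average of its values for read-once networks with upper half $\cS \times \{0,1\}^{d}$.
Hence $e \ge e^{\star}$, and \eqref{eq:e-close} gives $\liminf_{n} \varepsilon^{\star}(n,d) \ge e^{\star}$.

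Conversely, fix a read-once network and its set $\cS$.
For large even $n$, fill the wires with disjoint copies of it.
Leave the boundedly many remaining wires idle, and assign half of them to the upper half.
This changes $e$ by $\mathrm{O}(1/n)$, so \eqref{eq:e-close} gives $\limsup_{n} \varepsilon^{\star}(n,d) \le e^{\star}$.
\hfill\IEEEQEDhere

\section{Proof of Lemma~\ref{lem:one}}
\label{app:one}

We first show that $L$ is concave, and then we compare its chords with $R$.

\subsection{Concavity of $L$}

Put $s = 1 - 2z = \sqrt{1-h}$.
Then $A = (1-s)(3-s)/4$ and $B = (1+s)(3+s)/4$.
For $|s| < 1$, expand
\begin{align}
G(s) \coloneqq \big( (1 - s)(1 - s/3) \big)^{3/4} = \sum_{i \ge 0} c_{i} \, s^{i} .
\end{align}
For $0 < h \le 1$, we obtain
\begin{align}
L(h) = \Big( \frac{3}{4} \Big)^{3/4} \big( G(s) + G(-s) \big) = 2 \Big( \frac{3}{4} \Big)^{3/4} \sum_{i \ge 0} c_{2i} \, (1-h)^{i} .
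\label{eq:L-series}
\end{align}
The identity $(1 - \frac{4}{3} s + \frac{1}{3} s^{2}) \, G'(s) = (\frac{s}{2} - 1) \, G(s)$ gives $c_{0} = 1$, $c_{1} = -1$, and
\begin{align}
(i+1) \, c_{i+1} = \Big( \frac{4i}{3} - 1 \Big) c_{i} - \Big( \frac{i}{3} - \frac{5}{6} \Big) c_{i-1} \qquad (i \ge 1) .
\end{align}
Hence $c_{2} = 1/12$, $c_{3} = -1/108$, and $c_{4} = -1/96$.
Write $b_{i} = -c_{i}$.
If $i \ge 4$ and $0 < b_{i-1} \le 2 b_{i}$, then
\begin{align}
(i+1) \, b_{i+1} \ge \Big( \frac{4i}{3} - 1 - \frac{2i}{3} + \frac{5}{3} \Big) b_{i} = \frac{2}{3} (i+1) \, b_{i} ,
\end{align}
and so $0 < b_{i} \le 2 b_{i+1}$.
The hypothesis holds for $i = 4$, so $c_{i} < 0$ for all $i \ge 3$.
Every term of \eqref{eq:L-series} is therefore affine or concave in $h$.
By continuity, $L$ is concave on $[0,1]$.

\subsection{Comparison With $R$}

\begin{table}[t]
\centering
\caption{Values used in the proof of Lemma~\ref{lem:one}. The entries $h_{i} = 4 z_{i}(1 - z_{i})$ are exact, those for $L$ and $R$ are within $10^{-5}$ of the true values, and those for $\eta_{i}$ are rounded up.}
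\label{tab:values}
\begin{tabular}{rllllll}
\toprule
$i$ & $z_{i}$ & $h_{i}$ & $L(h_{i})$ & $R(h_{i})$ & difference & $\eta_{i}$ \\
\midrule
1 & 0.003 & 0.011964 & 1.68897 & 1.68034 & 0.00863 & 0.00204 \\
2 & 0.008 & 0.031744 & 1.69358 & 1.68761 & 0.00597 & 0.00150 \\
3 & 0.018 & 0.070704 & 1.69763 & 1.69327 & 0.00436 & 0.00110 \\
4 & 0.035 & 0.1351 & 1.69895 & 1.69566 & 0.00329 & 0.00079 \\
5 & 0.06 & 0.2256 & 1.69591 & 1.69359 & 0.00232 & 0.00048 \\
6 & 0.09 & 0.3276 & 1.68904 & 1.68757 & 0.00147 & 0.00025 \\
7 & 0.12 & 0.4224 & 1.68072 & 1.67984 & 0.00088 & 0.00016 \\
8 & 0.15 & 0.51 & 1.67191 & 1.67141 & 0.00050 & 0.00011 \\
9 & 0.18 & 0.5904 & 1.66312 & 1.66281 & 0.00031 & 0.00008 \\
10 & 0.21 & 0.6636 & 1.65465 & 1.65438 & 0.00027 & 0.00009 \\
11 & 0.25 & 0.75 & 1.64420 & 1.64380 & 0.00040 & 0.00009 \\
12 & 0.3 & 0.84 & 1.63287 & 1.63213 & 0.00074 & 0.00023 \\
13 & 0.5 & 1 & 1.61185 & 1.61000 & 0.00185 & -- \\
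\bottomrule
\end{tabular}
\end{table}

Let $h_{1} < \dots < h_{13} = 1$ be the points in Table~\ref{tab:values}, and note that $h_{1} < 1/81$.
For $0 \le h \le h_{1}$, concavity gives
\begin{align}
L(h) \ge \min\{ L(0), L(h_{1}) \} = 2^{3/4} > 1.6817 > \frac{33}{20} + \frac{7}{75} \cdot \frac{1}{3} \ge R(h) .
\label{eq:small-h}
\end{align}
Next, the function
\begin{align}
- R''(h) = \frac{21 + 50 h}{1200 \, h^{7/4}}
\end{align}
is positive and decreasing.
So on $[h_{i}, h_{i+1}]$, the function $R$ exceeds its chord by at most
\begin{align}
\eta_{i} \coloneqq \frac{(h_{i+1} - h_{i})^{2}}{8} \cdot \frac{21 + 50 h_{i}}{1200 \, h_{i}^{7/4}} .
\end{align}
Since $L$ lies above its own chord, on this interval we have
\begin{align}
L(h) - R(h) \ge \min\{ L(h_{i}) - R(h_{i}), \; L(h_{i+1}) - R(h_{i+1}) \} - \eta_{i} .
\end{align}
By Table~\ref{tab:values}, the right-hand side exceeds $10^{-4}$ for each $i = 1, \dots, 12$, even after allowing for rounding.
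This proves Lemma~\ref{lem:one}.
\hfill\IEEEQEDhere

\section{Proof of Lemma~\ref{lem:two}}
\label{app:two}

Put $p = g(y)$, $q = g(y')$, $u = g(y y')$, and $v = g(y \ast y')$.
Direct expansion gives
\begin{align}
u + v = p + q - \frac{p q}{2} ,
\qquad
u v = p q \left( \frac{p+q}{4} + \frac{p q}{16} + (y - y')^{2} \right) .
\label{eq:uv}
\end{align}
If $p = q = 0$, there is nothing to prove.
Otherwise, let
\begin{align}
m \coloneqq \frac{p+q}{2} , \qquad h \coloneqq \frac{p q}{m} , \qquad s \coloneqq \sqrt{1 - \frac{h}{m}} .
\end{align}
Then $0 \le h \le m \le 1$, and $p, q$ are the numbers $m(1 + s)$ and $m(1 - s)$ in some order.

Let $A$ and $B$ correspond to $h$ as in \eqref{eq:AB}.
Comparing \eqref{eq:AB-sym} with \eqref{eq:uv}, we find
\begin{align}
m A + m B = u + v , \qquad (m A)(m B) \le u v .
\end{align}
Of two pairs with the same sum, the one with the larger product lies between the entries of the other.
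The concavity of the $3/4$-th power therefore gives
\begin{align}
u^{3/4} + v^{3/4} \ge m^{3/4} \, L(h) .
\label{eq:out}
\end{align}
On the other hand, all binomial coefficients $\binom{3/4}{2i}$ with $i \ge 1$ are negative, and $\binom{3/4}{2} = -3/32$.
Hence
\begin{align}
p^{3/4} + q^{3/4} = m^{3/4} \big( (1+s)^{3/4} + (1-s)^{3/4} \big) \le m^{3/4} \Big( 2 - \frac{3}{16} \, s^{2} \Big) .
\label{eq:in}
\end{align}
The linear parts of $\phi$ contribute
\begin{align}
\frac{4}{15} \big( u + v - \lambda (p + q) \big) = \frac{m \, (7 - 10 h)}{75} .
\label{eq:linear}
\end{align}
Combining these relations, we obtain
\begin{align}
\frac{\phi(u) + \phi(v) - \lambda \, (\phi(p) + \phi(q))}{m^{3/4}}
& \step{a}{\ge} L(h) - \frac{33}{20} + \frac{99}{640} \, s^{2} - \frac{m^{1/4} \, (7 - 10 h)}{75} \notag \\
& \step{b}{\ge} L(h) - R(h) + \frac{99}{640} \, s^{2} - \frac{7}{75} \big( m^{1/4} - h^{1/4} \big) \notag \\
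& \step{c}{\ge} \Big( \frac{99}{640} - \frac{7}{75} \Big) s^{2} \ge 0 ,
\end{align}
where
\begin{itemize}
\item (a) uses \eqref{eq:out}--\eqref{eq:linear},
\item (b) uses the definition of $R$, together with $m \ge h$ and $7 - 10h \le 7$, and
\item (c) uses Lemma~\ref{lem:one} and $m^{1/4} - h^{1/4} = m^{1/4} \, (1 - (1 - s^{2})^{1/4}) \le s^{2}$.
\end{itemize}
This proves Lemma~\ref{lem:two}.
\hfill\IEEEQEDhere

\section{Proof of Lemma~\ref{lem:cap}}
\label{app:cap}

The first assertion holds because $\lambda \, \phi_{j+1}(q) = \min\{ \lambda \phi(q), 5 \lambda^{-j} q \} \le \phi_{j}(q)$.
For \eqref{eq:cap}, let $p, q, u, v$, and $m = (p+q)/2$ be as in Appendix~\ref{app:two}.
We distinguish two cases.

\subsection{The Case $m \le \lambda^{2j}/81$}

Since $m^{1/4} \le 1/3$, the numerical inequality in \eqref{eq:small-h} gives
\begin{align}
\phi(2m) - 2 \lambda \, \phi(m) = m^{3/4} \Big( 2^{3/4} - \frac{33}{20} - \frac{7}{75} \, m^{1/4} \Big) \ge 0 .
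\end{align}
We also have $5 \lambda^{-j} \cdot 2m = 2 \lambda \cdot 5 \lambda^{-(j+1)} m$.
Together these show that $\phi_{j}(2m) \ge 2 \lambda \, \phi_{j+1}(m)$.
Therefore
\begin{align}
\phi_{j}(u) + \phi_{j}(v)
\step{a}{\ge} \phi_{j}(u + v)
\step{b}{\ge} \Big( 1 - \frac{m}{4} \Big) \phi_{j}(2m)
\ge \Big( 1 - \frac{m}{4} \Big) \, 2 \lambda \, \phi_{j+1}(m)
\step{c}{\ge} (1 - \delta_{j}) \, \lambda \, \big( \phi_{j+1}(p) + \phi_{j+1}(q) \big) ,
\end{align}
where
\begin{itemize}
\item (a) holds because a concave function vanishing at $0$ is subadditive,
\item (b) uses $u + v \ge 2m (1 - m/4)$, which follows from \eqref{eq:uv}, and the fact that $\phi_{j}$ is increasing and concave with $\phi_{j}(0) = 0$, and
\item (c) uses $m/4 \le \delta_{j}$ and the concavity of $\phi_{j+1}$.
\end{itemize}

\subsection{The Case $m > \lambda^{2j}/81$}

For every $c > 0$, the maximum of $t^{3/4} - c t$ over $t \ge 0$ is $27/(256 c^{3})$.
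Taking $c = 5 \lambda^{-j}$ shows that $\phi - \phi_{j} \le 27 \lambda^{3j} / 32000$.
By Lemma~\ref{lem:two},
\begin{align}
\phi_{j}(u) + \phi_{j}(v) \ge \lambda \, \big( \phi(p) + \phi(q) \big) - \frac{27}{16000} \, \lambda^{3j} .
\label{eq:large-m}
\end{align}
One of $p$ and $q$ is at least $m$, so \eqref{eq:phi-lower} gives
\begin{align}
\lambda \, \big( \phi(p) + \phi(q) \big) \ge \frac{121}{200} \, m^{3/4} \ge \frac{121}{5400} \, \lambda^{3j/2} .
\end{align}
The ratio of the second term in \eqref{eq:large-m} to the first is thus at most $\frac{729}{9680} \lambda^{3j/2}$.
This is at most $\delta_{j}$, because $729/9680 < 1/13$ and $\lambda^{3} < 9/16$.
Since $\phi \ge \phi_{j+1}$, inequality \eqref{eq:cap} follows in this case too.
\hfill\IEEEQEDhere

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

For $0 \le t \le d$, define
\begin{align}
\Phi_{t} \coloneqq \sum_{w \in \cV} \psi_{d-t}\big( F_{t}(w) \big) .
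\end{align}
Fix $1 \le t \le d$ and put $j = d - t$.
Let $(a,b)$ be a comparator in layer $t$, with incoming probabilities $y$ and $y'$.
Then
\begin{align}
\psi_{j}\big( F_{t}(a) \big) + \psi_{j}\big( F_{t}(b) \big)
\step{a}{\ge} \psi_{j}(y y') + \psi_{j}(y \ast y')
\step{b}{\ge} (1 - \delta_{j}) \, \lambda \, \big( \psi_{j+1}(y) + \psi_{j+1}(y') \big) ,
\end{align}
where (a) uses Lemma~\ref{lem:harris} and the concavity of $\psi_{j}$, and (b) is \eqref{eq:cap}.
Idle wires are covered by the first assertion of Lemma~\ref{lem:cap}.
Summing over the layer gives $\Phi_{t} \ge (1 - \delta_{d-t}) \, \lambda \, \Phi_{t-1}$.
Since $\sum_{j \ge 0} \delta_{j} = 4/13$, we conclude that
\begin{align}
\Phi_{d} \ge \frac{9}{13} \, \lambda^{d} \, \Phi_{0} .
\end{align}
The cap gives $\psi_{0}(y) \le 20 \, y \bar{y}$, so $\Phi_{d} \le 20 \, V(x)$.
By \eqref{eq:phi-lower}, we also have $\Phi_{0} = n \, \psi_{d}(x) \ge \frac{44}{15} \, x \bar{x} \, n$.
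Hence
\begin{align}
V(x) \ge \frac{33}{325} \, x \bar{x} \, n \, \lambda^{d} \ge \frac{x \bar{x}}{10} \, n \, \lambda^{d} ,
\end{align}
as claimed.
\hfill\IEEEQEDhere

\section{Proofs of Corollaries~\ref{cor:halver}--\ref{cor:tournament}}
\label{app:corollaries}

\subsection{Proof of Corollary~\ref{cor:halver}}

For $k = n/2$, inequality \eqref{eq:selection} becomes
\begin{align}
\E[M_{\cS}] \ge \frac{n}{80} \, \lambda^{d} - \frac{\sqrt{n}}{4} .
\label{eq:half}
\end{align}
An average $\varepsilon$-halver therefore satisfies $\lambda^{d} \le 40 \varepsilon + 20/\sqrt{n}$.
Letting $n \to \infty$ gives the lower bound in \eqref{eq:halver-two-sided}.
If $n \ge \varepsilon^{-2}$, then $2^{-d/3.6} \le \lambda^{d} \le 60 \varepsilon$, and \eqref{eq:halver-depth} follows because $3.6 \log 60 < 22$.

For the upper bound, take the butterfly with $x = 1/2$.
Let $\mathcal{T} = \{ w \mid F_{d}(w) > 1/2 \}$, and put
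\begin{align}
D \coloneqq \sum_{w} \big| F_{d}(w) - \one_{\mathcal{T}}(w) \big| \le 2 \, V(1/2) .
\end{align}
Since $\sum_{w} F_{d}(w) = n/2$, the size of $\mathcal{T}$ differs from $n/2$ by at most $D$.
Adding or removing at most $D$ wires produces a set $\cS$ of size $n/2$ with $\sum_{w} |F_{d}(w) - \one_{\cS}(w)| \le 2 D \le 4 V(1/2)$.
Now apply \eqref{eq:exact} and \eqref{eq:butterfly}.
\hfill\IEEEQEDhere

\subsection{Proof of Corollary~\ref{cor:strong}}

The hypothesis gives $\lambda^{d} \ge 2^{25/3.6} \varepsilon \ge 120 \varepsilon$, so $\E[M_{\cS}] \ge 5 \varepsilon n / 4$ by \eqref{eq:half}.

The variable $M_{\cS}$ depends only on the set of input positions of the $n/2$ largest values.
On bits, a network is monotone and preserves the number of ones, so adding one input $1$ adds exactly one output $1$.
Hence exchanging one position of this set for another changes $M_{\cS}$ by at most $1$.

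Reveal the $n/2$ positions one at a time.
The conditional laws after two possible choices of the next position are coupled by transposing these two positions.
Under this coupling, the final sets are equal or differ by one exchange.
So the Doob martingale of $M_{\cS}$ has $n/2$ increments, each of absolute value at most $1$.
Azuma's inequality \cite{azuma} gives $\PP\{ M_{\cS} \le \E[M_{\cS}] - \tau \} \le \exp(-\tau^{2}/n)$ for $\tau > 0$.
Taking $\tau = 3 \varepsilon n / 4$ proves the corollary.
\hfill\IEEEQEDhere

\subsection{Proof of Corollary~\ref{cor:tournament}}

Let $\cS_{k} = \{ w \mid \sigma(w) > n - k \}$.
Counting the thresholds that separate $r_{w}$ from $\sigma(w)$ gives $n \Delta_{\sigma} = 2 \sum_{k=1}^{n-1} M_{\cS_{k}}$.
We have $\sum_{k=1}^{n-1} k(n-k)/n = (n^{2}-1)/6 \ge n^{2}/8$ and $k(n-k)/n \le n/4$.
Summing \eqref{eq:selection} over $k$ therefore yields \eqref{eq:dislocation-lower}.

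For the upper bound, feed the disjoint butterflies with independent uniform values in $[0,1]$, with order statistics $U_{1} < \dots < U_{n}$.
The output on wire $w$ is $Y_{w} = U_{r_{w}}$.
The vector $(r_{w})_{w}$ is independent of the order statistics, and $\E \, |U_{i} - U_{j}| = |i - j|/(n+1)$.
Let $\sigma$ rank the means $\mu_{w} = \E[Y_{w}]$ in increasing order, with ties broken arbitrarily.
Then
\begin{align}
\frac{n \, \E[\Delta_{\sigma}]}{n+1}
= \E \sum_{w} | Y_{w} - U_{\sigma(w)} |
\step{a}{\le} 2 \sum_{w} \E \, | Y_{w} - \mu_{w} |
\step{b}{\le} 4 \int_{0}^{1} V(x) \, dx
\step{c}{\le} 4 C \, n \, 2^{-d/3.639} ,
\end{align}
where
\begin{itemize}
\item (a) uses the triangle inequality and $\sum_{w} |\mu_{w} - U_{\sigma(w)}| \le \sum_{w} |\mu_{w} - Y_{w}|$, which holds because matching two lists in sorted order minimizes the total distance,
\item (b) uses $\E \, |Y_{w} - \mu_{w}| \le \E \, |Y_{w} - Y'_{w}| = 2 \int_{0}^{1} \PP\{ Y_{w} > 1-x \} \, \PP\{ Y_{w} \le 1-x \} \, dx$ for an independent copy $Y'_{w}$, together with the fact that $\PP\{ Y_{w} > 1-x \}$ is the value of $F_{d}(w)$ at input probability $x$, and
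\item (c) is \eqref{eq:butterfly}.
\end{itemize}
This proves \eqref{eq:dislocation-upper}.
The final assertion follows from $1 - \log(40/33) > 0.7224$ and $1 - 1/3.639 < 0.7252$.
\hfill\IEEEQEDhere

\begin{thebibliography}{99}

\bibitem{aks83}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, ``Sorting in $c \log n$ parallel steps,'' \emph{Combinatorica}, vol.~3, pp.~1--19, 1983.

\bibitem{paterson}
M.~S. Paterson, ``Improved sorting networks with $O(\log N)$ depth,'' \emph{Algorithmica}, vol.~5, pp.~75--92, 1990.

\bibitem{seiferas}
J.~Seiferas, ``Sorting networks of logarithmic depth, further simplified,'' \emph{Algorithmica}, vol.~53, pp.~374--384, 2009.

\bibitem{aks92}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, ``Halvers and expanders,'' in \emph{Proc. 33rd IEEE Symp. Found. Comput. Sci.}, 1992, pp.~686--692.

\bibitem{fonollosa}
J.~A.~R. Fonollosa, ``SAT encodings for sorting networks, single-exception sorting networks and $\epsilon$-halvers,'' arXiv:1807.05377, 2018.

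\bibitem{lp}
T.~Leighton and C.~G. Plaxton, ``Hypercubic sorting networks,'' \emph{SIAM J. Comput.}, vol.~27, pp.~1--47, 1998.

\bibitem{yao}
A.~C. Yao, ``Bounds on selection networks,'' \emph{SIAM J. Comput.}, vol.~9, pp.~566--582, 1980.

\bibitem{klmpss}
N.~Kahale, T.~Leighton, Y.~Ma, C.~G. Plaxton, T.~Suel, and E.~Szemer\'edi, ``Lower bounds for sorting networks,'' in \emph{Proc. 27th ACM Symp. Theory Comput.}, 1995, pp.~437--446.

\bibitem{valiant}
L.~G. Valiant, ``Short monotone formulae for the majority function,'' \emph{J. Algorithms}, vol.~5, pp.~363--366, 1984.

\bibitem{boppana}
R.~B. Boppana, ``Amplification of probabilistic Boolean formulas,'' in \emph{Proc. 26th IEEE Symp. Found. Comput. Sci.}, 1985, pp.~20--29.

\bibitem{arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3051--3073, 2009.

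\bibitem{dragoi}
V.-F. Dr\u{a}goi and G.~Cristescu, ``Bhattacharyya parameter of monomial codes for the binary erasure channel: From pointwise to average reliability,'' \emph{Sensors}, vol.~21, art.~2976, 2021.

\bibitem{kmtu}
S.~B. Korada, A.~Montanari, E.~Telatar, and R.~Urbanke, ``An empirical scaling law for polar codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010, pp.~884--888.

\bibitem{hau}
S.~H. Hassani, K.~Alishahi, and R.~L. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~5875--5898, 2014.

\bibitem{mhu}
M.~Mondelli, S.~H. Hassani, and R.~L. Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~6698--6712, 2016; arXiv:1501.02444.

\bibitem{harris}
T.~E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~56, pp.~13--20, 1960.

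\bibitem{alsan}
M.~Alsan and E.~Telatar, ``A simple proof of polarization and polarization for non-stationary memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~4873--4878, 2016.

\bibitem{mahdavifar}
H.~Mahdavifar, ``Polar coding for non-stationary channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~6920--6938, 2020.

\bibitem{knuth}
D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd~ed. Reading, MA: Addison-Wesley, 1998.

\bibitem{azuma}
K.~Azuma, ``Weighted sums of certain dependent random variables,'' \emph{T\^ohoku Math. J.}, vol.~19, pp.~357--367, 1967.

\end{thebibliography}

\end{document}
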